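\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,bm}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Atom interferometry and the cancellation of the Compton phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free-propagation actions along the two arms of a closed Mach-Zehnder
atom interferometer are known to cancel for quadratic Lagrangians. We
determine the exact domain of validity of this cancellation, in Lagrangian
mechanics and in general relativity. In mechanics, in any dimension, it holds
only for quadratic Lagrangians, up to a total time derivative. In curved
spacetime we prove that the two proper times are equal, for all sufficiently
small interferometers with opposite recoils at the mirror pulse, if and only
if the Riemann tensor is covariantly constant. The equality is then exact in
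the curvature, the recoil, the internal energy and $1/c$. For an arbitrary
metric we obtain the proper-time difference up to terms of fifth order in the
separation of the arms.
\end{abstract}

\noindent
Metric theories of gravity rest on the Einstein equivalence
principle\,\cite{Will}. One of its components, the universality of free fall,
has been checked to a few parts in $10^{15}$ with macroscopic
bodies\,\cite{Touboul} and to a few parts in $10^{12}$ with atom
interferometers\,\cite{Asenbaum}. Another one, the gravitational redshift, has
been checked to a few parts in $10^{5}$ with orbiting clocks\,\cite{Delva}.

It was proposed\,\cite{Mueller} that an atom gravimeter is also a redshift
experiment, performed at the Compton frequency $\omega_\text{C}=mc^2/\hbar$.
Wolf, Blanchet, Bord\'e, Reynaud, Salomon and
Cohen-Tannoudji\,\cite{WolfMoriond,WolfCQG} objected on the basis of a theorem
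with a long history\,\cite{Borde89,Storey,Antoine}: when the Lagrangian is
quadratic in position and velocity, the part of the phase which multiplies
$\omega_\text{C}$ is zero. Yet this part of the phase is a difference of
proper times, and the proper-time Lagrangian is not quadratic, even in flat
spacetime.

Later work has gone in three directions. (i) In a uniform field, closed
light-pulse interferometers without clock transitions are insensitive to
gravitational time dilation whatever the pulse
sequence\,\cite{Loriani,Roura20}, and internal transitions can restore the
sensitivity\,\cite{Roura20,DiPumpo}. (ii) For a Newtonian particle in a
non-quadratic potential, the residual phase is known in closed
form\,\cite{Bertoldi,Overstreet21} and has been
observed\,\cite{Overstreet22}. (iii) Relativistic phase shifts have been
computed by expansion in weak fields\,\cite{Dimopoulos,Werner}. Swan and Hogan
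have recently found exact ones in two-dimensional flat
spacetime\,\cite{SwanFlat}, where their formulas give a zero proper-time
difference for a closed resonant Mach-Zehnder geometry. They have also related
a different observable, the phase shear, to the sectional
curvature\,\cite{SwanShear}.

Here we give necessary and sufficient conditions for the cancellation.
Theorem~1 adds to the theorem of Wolf \textit{et al.} its converse, with no
assumption on the form of the Lagrangian other than convexity in the velocity.
Theorem~2 gives the proper-time difference in any metric. Theorem~3 proves
that the cancellation is exact in a class of curved spacetimes, and that this
class cannot be enlarged. To our knowledge the converse and the two
relativistic theorems are new. We use throughout the usual semiclassical
description with instantaneous pulses.

The wave packet is split at an event $A$, its two parts receive the mirror
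pulse at $B$ and $C$, and they meet again at $D$. The upper arm consists of
the free-fall segments $1=AB$ and $3=BD$, and the lower arm of $2=AC$ and
$4=CD$. The internal state is $g$ on segments 1 and 4, and $g'$ on segments 2
and 3. We put $E_{gg'}=E_{g'}-E_g$, which is zero for Bragg pulses. With $p_i$
the momentum on segment $i$ at the mirror pulse, the sum of the two mirror
recoils is
\begin{equation}\label{w}
w=(p_3-p_1)+(p_4-p_2)\,.
\end{equation}
We call the interferometer \textit{balanced} if $w=0$, i.e. if these recoils
are $-\hbar k$ and $+\hbar k$. As in the proof of Wolf \textit{et al.},
nothing is required of the first and last pulses except that they open and
close the loop.

Consider first a smooth Lagrangian $L(x,v,t)$, defined for all
$x,v\in\mathbb{R}^n$ and all $t$, with $\partial^2L/\partial v\,\partial v$
positive definite. The momentum is $p=\partial L/\partial v$, and the pulses
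occur at times $t_0-T$, $t_0$ and $t_0+T'$. The difference of actions between
the upper and lower arms is
\begin{equation}
\Delta S_\text{cl}=E_{gg'}(T-T')+\Delta S_L\,,\qquad
\Delta S_L=\oint L\,\ud t\,.
\end{equation}

\bigskip\noindent
\textbf{Theorem 1.} \textit{The following statements are equivalent.
(a) Up to the total time derivative of a function of $x$ and $t$, the
Lagrangian is a polynomial of degree two in $(x,v)$ with time-dependent
coefficients. (b) $\Delta S_L=0$ for every balanced interferometer.
(c) Every event has a neighbourhood in which $\Delta S_L=0$ for every balanced
interferometer.}

\medskip
Let $\delta(t)$ be the position of the upper arm relative to the lower one,
let a bar denote the average over the two arms, and put
$\Lambda(s)=L(\bar x+s\delta,\bar v+s\dot\delta,t)$. Between pulses the
Lagrange equations give $\frac{\ud}{\ud t}(\delta\cdot\bar p)
=\frac12[\Lambda'(\frac12)+\Lambda'(-\frac12)]$. This is the trapezoidal
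approximation to $\Lambda(\frac12)-\Lambda(-\frac12)$. Including the remainder
and integrating over time, we get
\begin{equation}\label{trap}
\Delta S_L=-\frac12\,\delta(t_0)\cdot w
-\frac12\int\ud t\int_{-1/2}^{1/2}\ud s\,
\Bigl(\frac14-s^2\Bigr)\Lambda'''(s)\,.
\end{equation}
For $L=\frac12mv^2-V$ this is a form of the known residual
phase\,\cite{Bertoldi,Overstreet21}. A total time derivative changes neither
$\Delta S_L$ nor $w$, so we recover the known implication from (a) to (b).
Since (b) implies (c), it remains to deduce (a) from (c).

Take a short trajectory with position $x_0$ and velocity $v$ at time $t_0$,
and place $A$ and $D$ on it. Put $B$ and $C$ at $x_0\pm\eps\xi/2$. At $\eps=0$
we have $w=0$, and the derivative of $w$ with respect to the position of $D$
is invertible because there are no conjugate points. For small $\eps$ we can
therefore balance the interferometer by displacing $D$. Then
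$\delta=\eps J+O(\eps^2)$, where $J$ solves the linearized equations of motion
on each half, equals $\xi$ at $t_0$ and vanishes at both ends. At order
$\eps^3$, (c) and \eqref{trap} give
\begin{equation}\label{cubic}
\int_{t_0-T}^{t_0+T'}
\bigl(J\cdot\partial_x+\dot J\cdot\partial_v\bigr)^3L\;\ud t=0\,.
\end{equation}
Let $T'\to0$ at fixed $T$. The first half of the integral does not change. On
the second half $J=O(1)$ and $\dot J=-\xi/T'+O(1)$, so this half contributes
$-(\xi\cdot\partial_v)^3L/T'^2+O(1/T')$. Hence $(\xi\cdot\partial_v)^3L=0$
everywhere, and
\begin{equation}
L=\tfrac12\,\mu_{ij}(x,t)\,v^iv^j+\mathcal{A}(x,t)\cdot v-V(x,t)\,.
\end{equation}

We next prove that $\mu$ is independent of $x$. Rescale the time as
$t=t_0+\lambda t'$ and multiply the action by $\lambda$. This preserves
balance, and the new Lagrangian is smooth in $\lambda$. At $\lambda=0$ it
describes the geodesics of the Riemannian metric $\mu(x,t_0)$. A segment of
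rescaled duration $T$ then has action $\sigma/T$, where $\sigma$ is half the
squared distance between its ends. For positions $B$, $C$, $Y$ near $x_0$,
define
\begin{equation}
f(Y)=\sigma(B,Y)-\sigma(C,Y)\,,\qquad
\Pi(Y)=\partial_B\sigma(B,Y)+\partial_C\sigma(C,Y)\,.
\end{equation}
When $B=C=Y=x_0$ we have $\Pi=0$ and $\partial_Y\Pi=-2\mu$. So for $B$ and $C$
close to $x_0$, $\Pi$ is a diffeomorphism from a neighbourhood of $x_0$ onto a
ball centred at zero. At $\lambda=0$ the balance condition is
$\Pi(A)/T+\Pi(D)/T'=0$. By the implicit function theorem each solution
continues to small $\lambda>0$ with a displacement of $D$. Thus (c) implies,
by continuity, $f(A)/T+f(D)/T'=0$.

In other words $\Phi=f\circ\Pi^{-1}$ satisfies $\Phi(-\kappa P)=-\kappa\Phi(P)$
for $0<\kappa\leq1$. The limit $\kappa\to0$ shows that $\Phi(0)=0$ and that
$\Phi$ is linear. So there is a vector $\zeta(B,C)$, independent of $Y$, for
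which all the functions $\phi=\sigma(\cdot\,,Y)$ obey
\begin{equation}\label{funct}
\phi(B)-\phi(C)=\phi_\zeta(B)+\phi_\zeta(C)\,.
\end{equation}
Here and until \eqref{key}, subscripts denote derivatives along constant
vectors. Let $y(x)\in\mathbb{R}^n$ be Riemann normal coordinates centred at
$x_0$. At $Y=x_0$ the function $\sigma$ is $\frac12|y|^2$ and its gradient in
$Y$ is $-y$. Hence \eqref{funct} holds for $\frac12|y|^2$ and for the
components of $y$, which amounts to
\begin{equation}\label{two}
y(B)-y(C)=y_\zeta(B)+y_\zeta(C)\,,\qquad |y_\zeta(B)|^2=|y_\zeta(C)|^2\,.
\end{equation}

Put $B=x+sa$ and $C=x-sa$. The first equation gives
$\zeta=sa-\frac13s^3q+O(s^5)$, with $q$ defined by $y_q(x)=y_{aaa}(x)$. At
order $s^3$ the second equation gives $y_a\cdot y_{aa}=0$, for all $a$ and all
$x$ near $x_0$. By polarization,
\begin{equation}\label{pol}
y_b\cdot y_{aa}=-2\,y_a\cdot y_{ab}=-\partial_b|y_a|^2\,.
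\end{equation}
Since $|y_a(B)|=|y_a(C)|$ now holds exactly, the order $s^5$ gives
$y_{aa}\cdot y_q+y_a\cdot y_{aq}=0$. Together with \eqref{pol} for $b=q$ this
says that $y_{aa}\cdot y_q=0$. We thus have the two identities
\begin{equation}\label{ids}
y_a\cdot y_{aa}=0\,,\qquad y_{aa}\cdot y_{aaa}=0\,.
\end{equation}

These force $y$ to be affine. Indeed, differentiating \eqref{pol} along $e$
shows that $y_b\cdot y_{aae}$ is symmetric in $b$ and $e$. The four-linear
form $y_b\cdot y_{aa'e}$ is therefore totally symmetric. It is determined by
its diagonal, which is $y_a\cdot y_{aaa}=-|y_{aa}|^2$ by the first identity.
In particular
\begin{equation}\label{four}
y_b\cdot y_{aaa}=-y_{aa}\cdot y_{ab}\,,\qquad
y_b\cdot y_{aab}=-\tfrac13\,y_{aa}\cdot y_{bb}-\tfrac23\,|y_{ab}|^2\,.
\end{equation}
The second identity polarizes to
$2y_{ab}\cdot y_{aaa}+3y_{aa}\cdot y_{aab}=0$. With this, the derivative along
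$a$ of the first equation \eqref{four} becomes
$y_b\cdot y_{aaaa}=2y_{aa}\cdot y_{aab}$.

At a given point choose $a$ to maximize $\rho=|y_{aa}|$ subject to $|y_a|=1$,
and choose $b$ so that $y_b=y_{aa}$ there. The first identity gives
$y_a\cdot y_b=0$ and $y_{aa}\cdot y_{bb}=y_b\cdot y_{bb}=0$. Using the
derivative along $a$ of the second identity, we find
\begin{equation}\label{key}
\rho^4=(y_a\cdot y_{aaa})^2\leq|y_{aaa}|^2=-y_b\cdot y_{aaaa}
=-2\,y_b\cdot y_{aab}=\tfrac43\,|y_{ab}|^2\leq\tfrac23\,\rho^4\,.
\end{equation}
The last step comes from the order $s^2$ of the maximum property
$|y_{aa}+2sy_{ab}+s^2y_{bb}|^2\leq\rho^2(1+s^2\rho^2)^2$, which is an equality
at $s=0$. Thus $\rho=0$, and $y$ is affine in $x$. The first derivatives of a
metric vanish at the origin of normal coordinates, so $\partial_x\mu=0$ at the
arbitrary event $(x_0,t_0)$.

There remain the potentials. A time-dependent linear change of $x$ preserves
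(a) and (c), so we may take $\mu_{ij}=\delta_{ij}$. The equation of motion is
$\dot v=Fv+\mathcal{E}$, with
$F_{ij}=\partial_i\mathcal{A}_j-\partial_j\mathcal{A}_i$ and
$\mathcal{E}=-\partial_xV-\partial_t\mathcal{A}$. Write
$\partial_J=J\cdot\partial_x$. From the integrand of \eqref{cubic} we subtract
$\frac{\ud}{\ud t}(J\cdot\partial_J^2\mathcal{A})$, whose integral is zero.
What is left is
\begin{equation}\label{gauge}
J\cdot\partial_J^2(Fv+\mathcal{E})+2\,J\cdot(\partial_JF)\dot J\,.
\end{equation}
On the second half $J=(t-t_0-T')\dot J+O(T')$. As $F$ is antisymmetric,
\eqref{gauge} stays bounded there when $T'\to0$. Its integral over the first
half must then vanish alone. Varying the time of the mirror pulse along a
fixed solution $J$, we see that \eqref{gauge} itself vanishes. With
$\beta=(\partial_\xi F)\xi$, this means that for all small $T$
\begin{equation}\label{beta}
\xi\cdot\partial_\xi^2(Fv+\mathcal{E})=2\,\beta\cdot\dot J(t_0^-)\,.
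\end{equation}
The linearized equation is $\ddot J=F\dot J+NJ$, where
$NJ=\partial_J(Fv+\mathcal{E})$. Expanding the condition $J(t_0-T)=0$ in
powers of $T$ gives
\begin{equation}\label{Jdot}
\dot J(t_0^-)=\frac{\xi}{T}+\frac12F\xi
+T\Bigl(\frac13N-\frac16\dot F+\frac1{12}F^2\Bigr)\xi+O(T^2)\,,
\end{equation}
with $\dot F=(v\cdot\partial_x)F+\partial_tF$. The left side of \eqref{beta}
does not depend on $T$, so the coefficient of $T$ in \eqref{Jdot} is
orthogonal to $\beta$ for every $v$. For $v=\kappa\xi$ this coefficient is
$\kappa\beta/6$ plus a term independent of $\kappa$. Hence $\beta=0$.

It follows that $\partial_kF_{ij}$ is totally antisymmetric. Its cyclic sum is
zero, so $F$ depends on $t$ only. The curl of $\mathcal{E}$, equal to
$-\partial_tF$, is then uniform, and $\partial_i\partial_j\mathcal{E}_k$ is
totally symmetric. By \eqref{beta} it vanishes. Adding a total derivative to
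$L$ we can arrange that $\mathcal{A}=-\frac12F(t)x$. Then
$\partial_xV=-\mathcal{E}-\partial_t\mathcal{A}$ is affine in $x$, which
proves (a).\footnote{The freedom to take $T\neq T'$ is needed. If $L$ depends
on $v$ only and $T=T'$, closure gives $v_1-v_4=v_2-v_3$ and balance gives
$p_1-p_4=p_3-p_2$. Strict convexity then forces $v_1=v_4$ and $v_2=v_3$, so
$\Delta S_L=0$.} $\blacksquare$

\medskip
We turn to a smooth spacetime of signature $(-+++)$, with $c=1$. No field
equations are assumed. We write
$R(X,Y,Z,W)=R_{\mu\nu\rho\sigma}X^\mu Y^\nu Z^\rho W^\sigma$, with the sign
for which $R_{i0j0}$ tends to the Hessian of $-GM/r$ in the Newtonian field of
a point mass. The four segments are timelike geodesics with proper times
$\tau_i$. The masses in the states $g$ and $g'$ are $m-\frac12E_{gg'}$ and
$m+\frac12E_{gg'}$, so that
\begin{subequations}\label{rel}
\begin{gather}
\Delta S_\text{cl}=E_{gg'}(T-T')-m\,\Delta\tau\,,\\
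\Delta\tau=\tau_1+\tau_3-\tau_2-\tau_4\,,\qquad
T=\tfrac12(\tau_1+\tau_2)\,,\qquad T'=\tfrac12(\tau_3+\tau_4)\,.
\end{gather}
\end{subequations}

The interferometer is taken inside a convex normal neighbourhood. The events
$B$ and $C$ are distinct, and the geodesic joining them is spacelike or null.
It is null when one light ray hits both arms. We carry the four-velocities
$u_i$ and four-momenta $p_i$ from $B$ and $C$ to its midpoint $O$ by parallel
transport, and \eqref{w} becomes a four-vector at $O$. Balance now means that
one and the same effective wave four-vector is resonant with both arms. In the
Newtonian limit with a constant vertical gravity gradient, this is what one
obtains by compensating the gradient with a frequency shift of the mirror
pulse\,\cite{Roura17}.

In practice the arms are very close to a single geodesic. Let $A$, $O$, $D_0$
be successive events on a timelike geodesic with unit tangent $u$, and let
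$\xi=\eta+\chi u$ be a vector at $O$, with $\eta\cdot u=0$ and $\eta\neq0$. We
consider the family
\begin{equation}\label{family}
B=\exp_O(\eps\xi/2)\,,\quad C=\exp_O(-\eps\xi/2)\,,\quad
D=D_0+O(\eps^2)\,,\quad E_{gg'}=\nu m\eps\,.
\end{equation}
The scaling of $E_{gg'}$ lets the internal energy be as large as the recoil
momentum, as it is for single-photon transitions. Let $J$ solve the equation
of geodesic deviation on $AO$ and on $OD_0$, with $J=0$ at $A$ and $D_0$ and
$J=\eps\eta$ at $O$. We put $J'=\nabla_uJ$, with values $J'_-$ and $J'_+$ just
before and after $O$.

\bigskip\noindent
\textbf{Theorem 2.} \textit{In any spacetime, the proper-time difference in
the family \eqref{family}, balanced or not, is}
\begin{equation}\label{main}
\begin{split}
\Delta\tau={}&-\frac1{12}\int_A^{D_0}
\Bigl[(\nabla_JR)(J,u,J,u)+4R(J,J',J,u)\Bigr]\ud\tau\\
&+\frac{\eps}{2m}\,(\eta-\chi u)\cdot w
-\frac{\eps E_{gg'}}{4m}\,\eta\cdot(J'_-+J'_+)+O(\eps^5)\,.
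\end{split}
\end{equation}

\medskip
Let $\tau_A(x)$ be the proper time from $A$ to $x$, let $\tau_D(x)$ be that
from $x$ to $D$, and put $W=\tau_A+\tau_D$. The incoming and outgoing
four-velocities at $x$ are $-\nabla\tau_A$ and $\nabla\tau_D$. Denote by
$a(s)$ and $b(s)$ their values at $\exp_O(s\xi)$, transported to $O$. The
derivative of $W$ along this curve is $\xi\cdot(b-a)$. With $h=\eps/2$, Taylor
expansion about $s=0$ at fixed $D$ gives
\begin{subequations}
\begin{align}
\Delta\tau&=2h\,\xi\cdot(b-a)+\tfrac13h^3\,\xi\cdot(b''-a'')+O(h^5)\,,\\
w/m&=2(b-a)+h^2\bigl[b''-a''+2\nu(a'+b')\bigr]+O(h^4)\,,\label{wexp}
\end{align}
\end{subequations}
uniformly for $D$ near $D_0$. Eliminating $b-a$,
\begin{equation}\label{elim}
\Delta\tau=\frac hm\,\xi\cdot w-\frac23h^3\,\xi\cdot(b''-a'')
-2\nu h^3\,\xi\cdot(a'+b')+O(h^5)\,.
\end{equation}

In the coefficients of $h^3$ we may put $D=D_0$. Then $a=b=u$. Both velocity
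fields are geodesic, so $a'$ and $b'$ do not depend on $\chi$; they are
orthogonal to $u$ and equal to $J'_-/\eps$ and $J'_+/\eps$. Since $\nabla W=0$
at $O$, the tensor $Q=\nabla\nabla\nabla W$ is totally symmetric there, and
$X\cdot(b''-a'')=Q(X,\xi,\xi)$ for any $X$. Differentiating $a^2=b^2=-1$ twice
gives $Q(u,\xi,\xi)=a'^2-b'^2$. This is independent of $\chi$, so
$Q(u,u,\cdot)=0$ and
\begin{equation}\label{split}
\xi\cdot(b''-a'')=Q(\eta,\eta,\eta)+3\chi\,(a'^2-b'^2)\,.
\end{equation}
For the actual $D$ we contract \eqref{wexp} with $\frac12(a+b)=u+O(h^2)$,
which is exactly orthogonal to $b-a$. As $w=O(h^2)$, the result is
\begin{equation}\label{energy}
u\cdot w=mh^2(a'^2-b'^2)+O(h^4)\,.
\end{equation}
Inserting \eqref{split} and \eqref{energy} into \eqref{elim} yields
$-\frac1{12}\eps^3Q(\eta,\eta,\eta)$ plus the second line of \eqref{main}.

To compute $Q(\eta,\eta,\eta)$, consider the geodesics from $A$ to
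$\exp_O(s\eta)$, with affine parameter $t\in[0,1]$. Put $X=\partial_t$,
$I=\partial_s$, $\dot I=\nabla_tI$ and
$\Omega(s)=\frac12\int X^2\,\ud t=-\frac12\tau_A^2$. The vector $H=\nabla_sI$
is zero at both ends. The second variation formula thus reads
$\Omega''=\int[\dot I^2-R(I,X,I,X)]\,\ud t$ for every $s$. We differentiate it
using $\nabla_sX=\dot I$ and
$\dot I\cdot\nabla_s\dot I=\dot I\cdot\dot H-R(I,\dot I,I,X)$:
\begin{equation}
\Omega'''=2\int_0^1\bigl[\dot I\cdot\dot H-R(H,X,I,X)\bigr]\ud t
-\int_0^1\bigl[(\nabla_IR)(I,X,I,X)+4R(I,\dot I,I,X)\bigr]\ud t\,.
\end{equation}
The first integral vanishes after an integration by parts, by the equation of
geodesic deviation. At $s=0$ we have $I=J/\eps$ and $X=\tau_Au$. Moreover
$\ud\tau_A/\ud s=-\eta\cdot u=0$, so that
$\Omega'''=-\tau_A\,\ud^3\tau_A/\ud s^3$. Therefore
$\eps^3\,\ud^3\tau_A/\ud s^3$ is the integral in \eqref{main} taken from $A$
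to $O$. The same calculation for $\tau_D$ gives the part from $O$ to $D_0$.
$\blacksquare$

\medskip
A spacetime is called \textit{locally symmetric} if
$\nabla_\lambda R_{\mu\nu\rho\sigma}=0$. These spacetimes are
classified\,\cite{Cahen}. They include the de Sitter, anti-de Sitter, Nariai
and Bertotti-Robinson solutions, the Einstein static universe, and the plane
gravitational waves of constant profile. We say that a statement holds for
\textit{small} interferometers if, given any event and any bound on the
Lorentz factors of the atoms (relative to a fixed smooth field of observers),
it holds for all interferometers which obey the bound and lie in some
neighbourhood of the event. The recoils are allowed to be relativistic.

\bigskip\noindent
\textbf{Theorem 3.} \textit{The following statements are equivalent.
(a) Spacetime is locally symmetric. (b) Every small balanced interferometer,
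whatever $E_{gg'}$, satisfies exactly}
\begin{equation}\label{exact}
\tau_1=\tau_4\,,\quad\tau_2=\tau_3\,,\qquad\textit{and hence}\qquad
\Delta\tau=0\,,\quad\Delta S_\text{cl}=0\,.
\end{equation}
\textit{(c) Every small balanced interferometer with $E_{gg'}=0$, and with $B$
and $C$ on one light ray, satisfies $\Delta\tau=0$.}

\medskip
We begin with a fact valid in any spacetime: for given masses, the event $A$
of a small interferometer is determined by $B$, $C$ and $P=p_1+p_2$. Write
$B=\exp_Ox$, $C=\exp_O(-x)$ and $A=\exp_OY$. Norms will be the Euclidean ones
in the rest frame of $P$. We denote by $\rho$ the size of the neighbourhood,
and by $K$ constants which depend only on the local geometry and the bound on
the Lorentz factors.

Let $Z(x,Y)$ be the final tangent, transported to $O$, of the geodesic running
from $\exp_OY$ to $\exp_Ox$ in unit parameter time. Thus $\tau_1u_1=Z(x,Y)$
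and $\tau_2u_2=Z(-x,Y)$. The smooth function $Z(x,Y)-x+Y$ vanishes for $x=0$
and for $Y=0$. It is therefore $O(|x||Y|)$, and its derivative in $Y$ is
$O(|x|)$. Put $z=\tau_1u_1-\tau_2u_2$, and let a star denote a second
solution with the same $B$, $C$ and $P$. For small $\rho$ we obtain
\begin{equation}\label{est}
|z-2x|\leq K\rho|x|\,,\qquad |z-z^*|\leq K|x||Y-Y^*|\,,\qquad
|Y-Y^*|\leq2\,|\tau_1u_1-\tau_1^*u_1^*|\,.
\end{equation}

In the rest frame of $P$ we have $u_1=(\cosh\theta_1,\bm{e}\sinh\theta_1)$ and
$u_2=(\cosh\theta_2,-\bm{e}\sinh\theta_2)$, with $\bm{e}$ a unit vector. The
rapidities $\theta_i\geq0$ are bounded. They are fixed by $P$ and the masses,
so they are common to both solutions. With $\theta=\theta_1+\theta_2$, the
definition of $z=(z^0,\bm{z})$ gives
\begin{equation}\label{kin}
\bm{z}=(\tau_1\sinh\theta_1+\tau_2\sinh\theta_2)\,\bm{e}\,,\qquad
\tau_1\sinh\theta=z^0\sinh\theta_2+|\bm{z}|\cosh\theta_2\,.
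\end{equation}
Since $x$ is not timelike, $|x|\leq\sqrt2\,|\bm{x}|$. The first estimate
\eqref{est} then gives $|x|\leq|\bm{z}|\leq K\rho\sinh\theta$ for small
$\rho$, and in particular $\theta>0$. From \eqref{kin},
\begin{equation}
\tau_1|u_1-u_1^*|\leq|\bm{z}|\,|\bm{e}-\bm{e}^*|\leq2|z-z^*|\,,\qquad
|\tau_1-\tau_1^*|\leq\frac{K|z-z^*|}{\sinh\theta}\,.
\end{equation}
Combining these with the other two estimates \eqref{est}, we arrive at
\begin{equation}
|Y-Y^*|\leq\frac{K|x|}{\sinh\theta}\,|Y-Y^*|\leq K\rho\,|Y-Y^*|\,.
\end{equation}
So $Y=Y^*$ once $K\rho<1$. This threshold does not shrink when the recoil
tends to zero.

Now assume (a). By Cartan's theorem\,\cite{ONeill}, the reflection
$\exp_OX\mapsto\exp_O(-X)$ is an isometry of a symmetric normal neighbourhood
of $O$. It exchanges $B$ and $C$, and it reverses all vectors transported to
$O$. Let $A^*$ be the image of $D$. The images of segments 4 and 3, run
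backwards, are future-directed geodesics from $A^*$ to $B$ and to $C$. They
have
\begin{equation}
\tau_1^*=\tau_4\,,\qquad u_1^*=u_4\,,\qquad\tau_2^*=\tau_3\,,\qquad u_2^*=u_3\,.
\end{equation}
Segments 1 and 4 carry the same mass, and so do 2 and 3. Hence
$P^*=p_3+p_4$, which equals $P$ by balance. The uniqueness just proved gives
$A^*=A$, and (b) follows.\footnote{The same reflection was used by
Pennec\,\cite{Pennec} to show that a geodesic construction of parallel
transport is exact in symmetric spaces.} Clearly (b) implies (c).

Assume finally (c). Choose any $O$, $u$ and $\eta$, and take $\chi^2=\eta^2$ so
that $\xi$ is null. We must first show that a balanced family \eqref{family}
exists, with $\nu=0$. Put $A=\exp_O(-T_-u)$ and look for $D=\exp_O(T_+u_+)$,
where $u_+$ is a future unit vector. In the notation of the preceding proof,
balance reads $a(h)+a(-h)=b(h)+b(-h)$. As these four vectors have unit length,
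it is equivalent to require that the two sums have the same direction and that
\begin{equation}
\biggl(\frac{a(h)-a(-h)}{2h}\biggr)^{2}=\biggl(\frac{b(h)-b(-h)}{2h}\biggr)^{2}.
\end{equation}
These conditions are smooth and even in $h$. At $h=0$ they become $u_+=u$ and
$a'^2=b'^2$. For $u_+=u$, geodesic deviation gives
$a'^2=\eta^2T_-^{-2}[1+O(T_-^2)]$ and $b'^2=\eta^2T_+^{-2}[1+O(T_+^2)]$, where
the brackets are smooth functions. For small $T_-$ there is thus a solution
$T_+=T_-+O(T_-^3)$, at which $\partial b'^2/\partial T_+\neq0$. The Jacobian
with respect to $(u_+,T_+)$ is block triangular and invertible. The implicit
function theorem provides a balanced family, even in $h$, so that
$D=D_0+O(\eps^2)$.

Along the central geodesic, with $\eta$ parallel transported and $\tau=0$ at
$O$, we have $J/\eps=(1-|\tau|/T_\pm)\eta+O(T_-^2)$ and
$J'/\eps=\mp\eta/T_\pm+O(T_-)$. By antisymmetry $R(J,J',J,u)=O(\eps^3T_-)$,
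and \eqref{main} reduces to
\begin{equation}\label{lead}
\Delta\tau=-\frac{\eps^3T_-}{24}
\Bigl[(\nabla_\eta R)(\eta,u,\eta,u)+O(T_-)\Bigr]+O(\eps^5)\,.
\end{equation}
Letting $\eps\to0$ and then $T_-\to0$, we see that (c) requires
$(\nabla_\eta R)(\eta,u,\eta,u)=0$. This equation survives rescaling $u$ and
adding to it a multiple of $\eta$. The polynomial $(\nabla_XR)(X,Y,X,Y)$
therefore vanishes on an open set of pairs $(X,Y)$, hence identically.

The end of the argument is classical\,\cite{Vanhecke}. Polarizing in $X$, and
then exchanging $X$ and $Y$, gives
\begin{equation}
(\nabla_XR)(Z,Y,X,Y)=(\nabla_YR)(X,Z,X,Y)=-\tfrac12(\nabla_ZR)(X,Y,X,Y)\,.
\end{equation}
By the second Bianchi identity the first two expressions add up to
$(\nabla_ZR)(X,Y,X,Y)$, which must then be zero. A tensor with the symmetries
of the Riemann tensor is determined by its values on $(X,Y,X,Y)$, so
$\nabla_ZR=0$ for all $Z$. $\blacksquare$

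\medskip
To obtain the measured signal one adds the phases $\Delta\varphi_\ell$
imprinted by the lasers. There is no separation phase since the loop is
closed. Restoring $c$, we get from \eqref{rel}
\begin{equation}\label{total}
\Delta\varphi=\Delta\varphi_\ell+\frac{E_{gg'}}{\hbar}(T-T')
-\omega_\text{C}\,\Delta\tau\,.
\end{equation}
In a locally symmetric spacetime, a small balanced interferometer thus
measures the light phases and nothing else.

The Schwarzschild metric is not locally symmetric, and \eqref{main} gives the
size of the defect. For a balanced vertical interferometer we have $J=d\,e$,
where $d(\tau)$ is the distance between the arms and $e$ is the outward unit
vector orthogonal to $u$ in the $(t,r)$ plane. This vector is parallel along
the fall, so $R(J,J',J,u)=0$, while \eqref{energy} gives $J'_+=-J'_-$.
Furthermore $R(e,u,e,u)=-2GM/r^3$ and $e^r=\gamma$, where $\gamma$ is the
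conserved energy divided by the rest energy. Therefore
\begin{equation}\label{schw}
\Delta\tau=-\frac{GM\gamma}{2c^2}\int\frac{d^3}{r^4}\,\ud\tau+O(\eps^5)\,,
\end{equation}
with no restriction to weak fields or to slow fall. On the Earth $\gamma\simeq1$
and $d$ is nearly triangular, with maximum $d_0$. In terms of the local
acceleration $g$ we find
\begin{equation}
\Delta\tau\simeq-\frac{g\,d_0T}{c^2}\,\Bigl(\frac{d_0}{2r}\Bigr)^{2}\,,
\end{equation}
in agreement with the Newtonian cubic term\,\cite{Bertoldi,Overstreet21}. The
redshift alone would give $+g\,d_0T/c^2$. The actual difference has the
opposite sign, and for $d_0=0.5\,$m it is smaller by a factor
$1.5\times10^{-15}$. For an apparatus which is not balanced, the second line
of \eqref{main} has to be added.

These results assume that the two internal states obey the same Lagrangian or
the same metric, with a constant energy difference. They leave open the
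redshift tests which look for a gravitational variation of $E_{gg'}$
itself\,\cite{Roura20,DiPumpo}. As for the Compton phase, its cancellation
does not depend on the Newtonian approximation. By \eqref{exact}, neither an
acceleration of the laboratory nor a covariantly constant curvature produces
such a phase in a small balanced interferometer. By \eqref{lead}, the first
quantity to which it responds is the gradient of the curvature.

\end{document}
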